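\documentclass[12pt]{amsart}
\usepackage{amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmstar}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\C{\mathbb C}\def\P{\mathbb P}\def\O{\mathcal O}
\def\m{\mathfrak m}\def\rad{\mathfrak r}\def\M{\mathfrak M}
\def\cL{\mathcal L}\def\cC{\mathcal C}\def\cB{\mathcal B}
\def\wl#1{\overline{#1}}\def\wt#1{\widetilde{#1}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{Simple smoothable curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every embedding dimension, the smoothable reduced complex
curve singularities which are simple for deformations of the curve.
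Apart from the curves with $\delta\leq4$, they arise by attaching smooth
branches to an $A_k$-singularity or to one of 21 other curves.
All of them are quasi-homogeneous, with multiplicity at most one more than
the embedding dimension. The list is longer than the one conjectured by
Stevens. A simple curve outside our list would have to deform into a singular
curve with zero-dimensional versal base space.
\end{abstract}

\maketitle

\section*{Introduction}

A singularity is simple if its deformations contain only finitely many
isomorphism classes. The simple reduced curves are known up to embedding
dimension three, by work of Arnold \cite{Ar}, Giusti \cite{Gi} and
Fr\"uhbis-Kr\"uger \cite{FK}. These classifications depend on a structure
theorem: the curve is given by equations, or by a matrix, which may be
perturbed at will. In arbitrary embedding dimension there is no such
description, and curves need not even be smoothable \cite{Mu2,St2}.

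A parametrisation can always be perturbed, and later work has
concentrated on this second deformation problem; see \cite{GMP} for a recent
contribution. Extending results of Zhitomirskii \cite{Zh}, Stevens \cite{St}
found all simple parametrisations. He conjectured that their images are exactly
the simple curves, and proved this for $\delta\leq5$. To go further one has to
show that an arbitrary curve, about whose equations nothing is known, has
enough flat deformations. We do so for every curve that can be smoothed.

\begin{thmstar}
A smoothable reduced curve singularity is simple if and only if it has
$\delta\leq 4$, or is the union of the coordinate axes in some $\C^b$, or is
one of the curves $K(a,b)$ of Section~\ref{seclist}.
\end{thmstar}

Here $K$ is of type $A_k$ or one of 21 further curves, all with $\delta\le6$,
and $a$ and $b$ count smooth branches attached in two different ways. We do
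not assume that the curve is quasi-homogeneous or Gorenstein. The list shows
that the conjecture of \cite{St} fails already in $\C^4$: the union of the
monomial curve $(4,6,7)$ with a transverse line is simple, although its
parametrisation is not. For irreducible smoothable curves the conjecture is true.

Smoothability is the only hypothesis, and its role can be stated exactly.
Non-smoothable simple curves exist if and only if some singular curve has a
zero-dimensional versal base. This is a form of the old problem of rigid
curves, which we do not settle here.

The proof is by induction on adjacency. Let $C$ be simple and smoothable, of
embedding dimension $n$ and Cohen--Macaulay type $t$, and suppose that all
its other smoothable neighbours are in the list. If one of them has the same
multiplicity as $C$, then $C$ inherits its structure. If not, we follow
the tangent lines of the most singular neighbours as these approach $C$.
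Their limits form a compact family, whose dimension is bounded by a Chern
class computation. It follows that the smoothing components have dimension
at most $n+t+7$. Deligne's formula for this dimension then leaves so few
possibilities that we can write down deformations directly. In both cases
$C$ is obtained from a smaller simple curve by an elementary
construction, and it remains to classify the curves which arise in this way.

On a smooth curve this construction gives the examples of Mumford
\cite{Mu2}, the partition curves of Behnke and Christophersen \cite{BC} and the
elliptic partition curves \cite{St3}. Gorenstein curves of small genus from our
list also occur in the work of Battistella \cite{Ba} and of Chen and Yu
\cite{CY} on strata of differentials.

The first two sections contain the facts we quote and the construction.
The results and the list follow in Sections 3 and 4. In Section 5 we show that
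the listed curves are simple, and in Section 6 that the construction yields
no others. Section 7 treats smoothing components. The proofs are completed
in the last section.

\section{Basic concepts}

\subsection{Invariants}
Curves are reduced and defined over $\C$. Let $C$ be a singular curve germ
with local ring $(R,\m)$ and normalisation $\wl R$, and let $\rad$ be the
Jacobson radical of $\wl R$. We write $r$ for the number of branches, $m$ for
the multiplicity, $n$ for the embedding dimension and $t$ for the type.
Furthermore $\delta=\dim\wl R/R$ and $\mu=2\delta-r+1$. The algebra
\[
E(C)=(\m:\m)/\m
\]
has dimension $t+1$.

A general $x\in\m$ generates $\m\wl R$. Then $\dim M/xM=m$ for every
fractional ideal $M$, so $\dim\m^2/x\m=m-n$. The blow-up of $C$ is
$R[\m/x]$. We put
\[
\lambda=\dim x\wl R/\m=\delta-m+1,\qquad
\nu=\dim x\wl R/(\m+x^2\wl R).
\]
As $\m^2\subset x^2\wl R$, we have $m-n\leq\nu\leq\lambda$.

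As in \cite{St}, $C\vee C'$ is the union of two curves lying in transverse
spaces and $L$ is a smooth branch. The curve $L_k^k$ consists of the coordinate
axes in $\C^k$, and $L_k^{k-1}$ of $k\geq3$ general lines through the origin in
$\C^{k-1}$. A curve with monomial branches is written by listing the exponents,
with a dash for a vanishing coordinate.

\subsection{Deformations}
All deformations are flat deformations of the curve. A singularity $Y$ is
\emph{adjacent} to $C$ if it is the germ of the fibre at points arbitrarily close
to the origin in the total space of the semi-universal deformation of $C$.
We allow $Y=C$. The curve $C$ is \emph{simple} if the fibres of a small
representative contain only finitely many isomorphism classes of singularities.

The semi-universal deformation has an algebraic representative \cite{El}.
The loci considered below are therefore constructible, and if one of them
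accumulates at the origin, it does so along an arc. We use the following
standard facts, see \cite{BG,Gr2,GLS}.
\begin{itemize}
\item The invariants $m$, $n$, $t$ and $\delta$ are upper semi-continuous. A
$\delta$-constant family over a normal base has a simultaneous normalisation.
\item Versality is open. Near any point the base is the product of a
smooth germ and the semi-universal bases of the singular points of the fibre.
\item Curves in $\C^3$, and the curves $L_k^k$ and $L_k^{k-1}$, are smoothable.
\item The singularity $C$ does not occur at points of the total space near
the origin, other than the origin itself \cite[Theorem 4.8.4]{Te}.
\end{itemize}
By the last fact, if $C$ is simple and $Y\not\cong C$ is adjacent to $C$,
then $Y$ has fewer adjacent singularities than $C$.

Deligne \cite[Theorem 2.27]{De} proved that every smoothing component has
dimension
\[
e=e(C)=3\delta-\dim\Der(\wl R)/\Der(R).
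\]
For quasi-homogeneous curves $e=\mu+t-1$, by Greuel \cite{Gr}.

From \cite[Sections 3, 4 and 7]{St} we need the following.

\begin{theorem}[Stevens]\label{stevens}
A curve with $\delta\leq5$ is simple if and only if its parametrisation is
simple. This is the case for $(3,5,4,-)+(-,-,3,2)$ and for all curves with
$\delta\leq4$. The latter are finite in number and quasi-homogeneous.
\end{theorem}

\section{Notations}

\subsection{Contracting a divisor}\label{contract}
We use the same letter for a curve multi-germ $B$ and for its semilocal ring.
Let $I=xB$ be an invertible ideal contained in the Jacobson radical. It defines
a divisor $T$, of length $d$. For a linear subspace $V\subset I/I^2$,
with preimage $\wt V\subset I$, we let $C(B,I,V)$ be the curve with local ring
$\C+\wt V$. It has
\[
\delta=\delta(B)+d-1+\codim V.
\]
If $V$ is the kernel of a linear form $\ell$, possibly zero, we write
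$C(B,I,\ell)$.

Deform $B$ and $x$, and extend $V$ to a subbundle. The quotient of the
structure sheaf by our subring is then locally free over the base, so we get a
flat deformation of $C(B,I,V)$. We call it a \emph{deformation of the triple}.
In particular we can move $T$ to a reduced divisor in the smooth part of $B$.
So the singular points of $B$ are adjacent to $C(B,I,V)$. For $C(B,I,\ell)$
the remaining singular point of such a fibre is $L_d^d$ if $\ell=0$, and
$L_d^{d-1}$ if $\ell$ is general (to be read as $A_2$ and $A_3$ for $d=1,2$).
Hence $C(B,I,\ell)$ is smoothable if $B$ is.

A singular $B$ has an overring $B_1\subset\wl B$ with $\dim B_1/B=1$. Then
$xB_1\subset B$, and
\begin{equation}\label{rewrite}
C(B,I,0)=C(B_1,IB_1,\ell)\quad\text{for some }\ell\neq0.
\end{equation}

Suppose that $x\in\wt V$ and that $U=V/x$ generates the algebra $\O_T$.
Then by Nakayama's lemma $B$ is the blow-up of the curve, $I=\m B$ and $m=d$.
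We call such a triple \emph{canonical}. If moreover $\codim V\leq1$, then
$U^2=\O_T$. So $\m^2=I^2$, and the Hilbert function is $1,n,m,m,\dots$.

\begin{lemma}\label{grass}
If $\dim V\geq2$ and $\codim V\geq2$, then $C(B,I,V)$ is not simple.
\end{lemma}

\begin{proof}
We may assume that $B$ is smooth and $T$ reduced. The curve then determines
$V\subset\C^d$ up to rescaling and permuting the coordinates. The orbits have
dimension at most $d-1$, and the Grassmannian has dimension at least
$2(d-2)>d-1$.
\end{proof}

The rings in the next lemma are those studied by Sally \cite{Sa}.

\begin{lemma}\label{almost}
A curve with $m\leq n+1$ comes from a canonical triple.
\end{lemma}

\begin{proof}
Let $B$ be the blow-up and $U$ the image of $\m/x$ in $B/xB$. We have to show
that $x^2B\subset\m$. If $U=B/xB$, then $\m=xB$. Otherwise put
$J=\m\cap x^2B$. If $J\m\not\subset x\m$, then $\m^2=x\m+J\m$, because
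$\dim\m^2/x\m\leq1$. This gives $U^2=U$, whereas $U$ generates $B/xB$.
Therefore $J\cdot\m/x\subset J$. So $J$ is an ideal of $B$, and it contains $x^2$.
\end{proof}

\begin{lemma}\label{smallsmooth}
A curve with $m\leq4$ or with $\delta\leq m$ is smoothable.
\end{lemma}

\begin{proof}
If $\delta\leq m$, then $\lambda\leq1$ and the curve is $C(\wl R,x\wl R,\ell)$.
If $m\leq4$ we may assume $n=m=4$. Then the curve is $C(B,I,0)$, with $B$ its
blow-up, and we use induction on $\delta$.
\end{proof}

\subsection{The defect}\label{defect}
Let $\ell\neq0$ and let $\mathfrak a\subset\O_T$ be its annihilator. We call
$\dim\mathfrak a$ the \emph{defect} of $\ell$. It is a sum of local
contributions. An element of $B$ lies in $\m:\m$ exactly if its class lies in
$\C+\mathfrak a$. So $t\geq1+\dim\mathfrak a$, with equality if $B$ is smooth.

If $\dim\O_T/\mathfrak a\geq3$, then the triple is canonical. Indeed, a
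hyperplane in $\O_T$ without units is a maximal ideal, and a hyperplane which is
a subalgebra contains an ideal of colength two.

The form $\ell$ is the residue pairing with a differential
$\eta\in I^{-2}\omega_B$, unique modulo $I^{-1}\omega_B$. We can choose $\eta$
without residues. The defect is zero if and only if $\eta$ generates
$I^{-2}\omega_B$. In that case $\eta$ is a dualising form on $C(B,I,\ell)$ with
polar divisor of degree $2\delta$. The curve is then Gorenstein, and this
divisor is its conductor.

\subsection{Local types}
We name some triples with $B$ local. Here $z$, $z_1$, $z_2$ are parameters on
the branches, and $c(\cdot)$ takes the coefficient of a monomial.
\[
\begin{array}{llll}
\toprule
\text{type}&B&I&\ell\\
\midrule
{[k]}&\text{smooth}&(z^k)&c(z^{2k-1})\\
{[k]^*},\ k\geq2&\text{smooth}&(z^k)&c(z^{2k-2})\\
{[i,j]}&\text{node}&(z_1^i+z_2^j)&c(z_1^{2i})-c(z_2^{2j})\\
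{[k]'},\ k\geq2&\text{cusp}&(z^k)&c(z^{2k+1})\\
{[A_l]},\ l\geq1&y^2=x^{l+1}&(x)&c(xy)\\
\bottomrule
\end{array}
\]
Note that $[A_1]=[1,1]$ and $[A_2]=[2]'$. A plus sign denotes a disjoint union,
with the sum of the forms $\ell$. We use the same symbols for the underlying
pairs $(B,I)$. A point of type $[1]$ is called a \emph{line}, and all other points
of $T$ are \emph{multiple}.

\begin{lemma}\label{normalform}
On each of these pairs $(B,I)$ all forms of defect zero are equivalent under
automorphisms. On $[k]$ a form of defect one is equivalent to $[k]^*$.
\end{lemma}

\begin{proof}
For a smooth point, a node or a cusp, every change of the parameters is an
automorphism of $B$. So we can bring $\eta$ to the form $\pm dz/z^c$ on each
branch. The condition $I^2\eta\subset\omega_B$ then determines $I$, except that
for the node $I=(z_1^i\pm z_2^j)$. The sign is removed by multiplying $z_1$ with
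an $i$-th root of $-1$. For $[A_l]$ use the automorphisms
$(x,y)\mapsto(ux,u^{(l+1)/2}y)$ with $u$ a unit.
\end{proof}

\section{Main results}

Let $\cL$ be the list of singularities given in the next section.

\begin{theorem}\label{main}
A reduced curve singularity is simple and smoothable if and only if it belongs
to $\cL$.
\end{theorem}

\begin{cor}\label{corqh}
A simple smoothable curve is quasi-homogeneous and satisfies $m\leq n+1$.
\end{cor}

\begin{cor}\label{corrigid}
If a simple curve is not in $\cL$, then some singular curve adjacent to it has a
zero-dimensional semi-universal base.
\end{cor}

\begin{cor}\label{corconj}
Every curve with simple parametrisation is simple. The converse holds for
irreducible smoothable curves. It fails for $(4,6,7)\vee L_b^b$, for every
$b\geq1$.
\end{cor}

\section{List of simple curves}\label{seclist}

\subsection{Cores}
A \emph{core} is one of the triples $[1]$, $[2]$ and $[A_l]$, which give the
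curves $A_2$, $A_4$ and $A_{l+4}$, or one of the 21 triples in
Table~\ref{cores}. The names in the table are those of \cite{Gi}.

\begin{table}[ht]
\caption{The sporadic cores}\label{cores}
\small
$\begin{array}{llc@{\qquad}llc}
\toprule
\text{core}&\text{curve}&\delta&\text{core}&\text{curve}&\delta\\
\midrule
{[3]}&E_6&3&[3]+[2]&(3,4,5,-)+(-,-,3,2)&5\\
{[1,2]}&E_7&4&[5]&(5,6,7,8)&5\\
{[3]'}&E_8&4&[2,3]&(2,3,-,-)+(3,-,4,5)&6\\
{[2]+[2]}&T_7&4&[4]+[2]&(4,5,6,7,-)+(-,-,-,3,2)&6\\
{[1,1]+[2]}&T_8&5&[1,2]+[2]&(1,-,-,2)+(2,3,-,-)&6\\
{[2]'+[2]}&T_9&5&&\quad{}+(-,-,2,3)&\\
{[4]}&W_8&4&[2]+[2]+[2]&(2,-,-,3,-)+(-,2,-,-,3)&6\\
{[1,3]}&W_9&5&&\quad{}+(-,-,2,3,3)&\\
{[2,2]}&Z_9&5&[3]^*&(3,5,7)&3\\
{[4]'}&Z_{10}&5&[4]^*&(4,5,7)&4\\
{[2]^*}&(3,4,5)&2&[2]^*+[2]&(3,2,-)+(-,3,2)&4\\
&&&[3]^*+[2]&(3,5,4,-)+(-,-,3,2)&5\\
\bottomrule
\end{array}$
\end{table}

\subsection{The list}
For a core $K$ and $a,b\geq0$ we add $a$ lines on which $\ell\neq0$ and $b$ lines
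on which $\ell=0$. We denote the resulting curve by $K(a,b)$. Thus
$K(a,b)=K(a,0)\vee L_b^b$. The list $\cL$ consists of
\begin{enumerate}
\item the curves with $\delta\leq4$,
\item the curves $L_b^b$ with $b\geq2$,
\item the curves $K(a,b)$.
\end{enumerate}
For example, $[1](1,0)=A_3$ and $[1](a,0)=L_{a+1}^a$ for $a\geq2$, while
$[A_l](1,0)=D_{l+5}$. Adding one line to $E_6$, $E_7$, $E_8$ with $\ell\neq0$ gives
$U_7$, $U_8$, $U_9$.

\begin{lemma}\label{listprop}
A curve in $\cL$ is quasi-homogeneous and smoothable. It is of the form
$C(B,I,\ell)$ for a canonical triple with $B$ smoothable.
\end{lemma}

\begin{proof}
Quasi-homogeneity follows from the normal forms and Theorem~\ref{stevens}.
If $m-n\geq2$, then $\delta\geq m+1\geq5$. So for $\delta\leq4$ Lemmas
\ref{almost} and \ref{grass} give a canonical triple $(B,I,\ell)$, and $B$ is
smoothable by Lemma~\ref{smallsmooth}. By \ref{defect} the triple defining
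$K(a,b)$ is canonical, unless $K(a,0)$ is $A_k$, $(3,4,5)$, $(3,5,7)$ or
$(2,3,-)+(1,-,2)$. In these cases, and for $L_b^b$, we have $n=m$ and the blow-up
has only plane singularities.
\end{proof}

\section{The curves in the list are simple}

\subsection{Adding a line}
\begin{defn}
A curve singularity $C$ is \emph{thin} if $E(C)$ contains no two-dimensional
subspace with square zero.
\end{defn}

For a thin curve the nilradical $N$ of $E(C)$ has $N^3=0$ and $\dim N/N^2\leq1$.
Indeed, if $N^s$ is the last nonzero power and $s\geq3$, then $N^{s-1}$ has
square zero and dimension at least two. If $s=2$, then $\dim N^2=1$, and the
quadratic form on $N/N^2$ cannot have an isotropic vector. So
$E(C)\cong\C[u]/(u^k)\times\C^j$ with $k\leq3$, and this algebra has only finitely
many subalgebras.

\begin{prop}\label{line}
If $C$ is simple and thin, then so is $C\vee L$.
\end{prop}

\begin{proof}
As $E(C\vee L)=E(C)\times\C$, the curve $C\vee L$ is thin.

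Every singularity adjacent to $C$ is thin as well. To see this, let $\M$ be the
ideal of a section in a deformation of $C$ over a disc. Then $\Hom(\M,\M)/\M$ is a
finite flat family of algebras. Its special fibre is a subalgebra of $E(C)$, and
its general fibre is the algebra $E$ of the singularity on the section. Containing
a plane with square zero is a closed condition in such a family.

Choose a projective curve $Y$ with $C$ as its only singularity, and put
$X=Y\vee\P^1$. A versal deformation $\{X_s\}$ of $X$ is versal for $C\vee L$. Take a
divisor $D$ in the smooth part of $Y$, of large degree on each component, and a
smooth point $\infty$ of $X$ on $\P^1$. Extend both over the base. Since
$H^1(X,\O(jD))=0$ for $j\geq1$, the curves
$Y_s=\operatorname{Proj}\bigoplus_jH^0(X_s,\O(jD))$ form a deformation of $Y$. The map
$X_s\to Y_s$ contracts the components which miss $D$, and is an isomorphism
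elsewhere. As $D+\infty$ is ample, there is at most one such component $L_s$. It is
a smooth rational curve, because $H^1(L_s,\O)$ is a quotient of
$H^1(X_s,\O(D))=0$.

Write $X_s=X'\cup L_s$. Let $W$ be the scheme $X'\cap L_s$, and let $q\in Y_s$ be the
image of $L_s$. Functions at $q$ are functions on $X'$ which are constant on $W$. So
$\m_q$ is the ideal of $W$ in the semilocal ring $\O_{X',W}$, and $\O_W$ is a
subalgebra of $(\m_q:\m_q)/\m_q$. This subalgebra determines $\O_{X',W}$. It also
determines the singularities of $X_s$ along $W$, as the embedding of a fat
point in a smooth curve germ is unique up to automorphisms. There are
finitely many possibilities for the singularities of $Y_s$, and for each of them
finitely many subalgebras.
\end{proof}

\subsection{The cores}
\begin{prop}\label{coresimple}
The curve defined by a core is simple and thin.
\end{prop}

\begin{proof}
A core containing $[k]^*$ has $E=\C[u]/(u^3)$ with $u=z^{k-1}$, and it is simple by
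Theorem~\ref{stevens}. The other cores are Gorenstein and therefore thin. As
$A_k$ is simple, it remains to treat a Gorenstein core $K$ from
Table~\ref{cores}.

The singularities $Y$ near $K$ are Gorenstein with $\delta\leq6$. We first show that
such $Y$ fall in finitely many classes, with three exceptions, all with
$\delta=6$. We may assume $m\geq3$, so $m>n$.

Suppose $m-n\geq2$. If $\lambda=2$, then $\m^2=x^2\wl R$, and $\m^2/x\m$ is a
two-dimensional part of the socle of $R/xR$. Therefore $\lambda\geq3$, and
\begin{enumerate}
\item[(i)] $Y$ is a plane curve of multiplicity four with $\delta=6$. Its
conductor is $x^3\wl R$.
\end{enumerate}
Suppose $m-n=1$, so $Y=C(B,I,V)$ by Lemma~\ref{almost}. The ideal $I^2$ maps into the
socle $\m^2/x\m$ of $R/xR$. Hence $I^2=\m^2$ and $V=\ker\ell$, with $\ell$ of defect
zero. So $B$ is Gorenstein, with $\delta(B)\leq6-m$. A Gorenstein point of
multiplicity at least three has $\delta\geq3$, and on $A_l$ with $l\geq3$ no invertible
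ideal has colength three. Lemma~\ref{normalform} therefore leaves finitely many
curves, except in two cases:
\begin{enumerate}
\item[(ii)] $m=4$ and $B$ is $A_3$ or $A_4$. The conductor of $Y$ has multiplicities
$(6,6)$ or $(12)$.
\item[(iii)] $m=3$ and $B$ is a plane triple point. The conductor of $Y$ is $x^4\wl R$.
\end{enumerate}

Suppose that one of the exceptions occurs along an arc through $K$. This
deformation is $\delta$-constant. On the simultaneous normalisation a generator
$\eta$ of the relative dualising sheaf has a polar divisor which restricts to the
conductor on every fibre. The cores with $\delta=6$ have conductors $(5,7)$,
$(3,5,4)$, $(8,4)$ and $(4,4,4)$. None is divisible by three, which excludes (i)
and (ii), and (iii) is only possible for the last two.

For these we argue as for the parity of theta characteristics \cite{Mu1}.
Write the polar divisor as $2D$. The sum of the residues of $fg\eta$ is a
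nondegenerate symmetric form on the vector bundle $\O/\O(-2D)$ over the arc. The
ideal $\O(-D)$ and the local rings $R$ of the fibres give two maximal isotropic
subbundles. So the parity of $\dim R/(R\cap\O(-D))$ is constant. For $K$ this
dimension is one, as $\O(-D)=I$. In case (iii) it is two, as
$x\in\m\subset\C x+x^2\wl R$. This excludes (iii).
\end{proof}

\begin{cor}\label{listsimple}
All curves in $\cL$ are simple.
\end{cor}

\begin{proof}
By Propositions \ref{line} and \ref{coresimple} the curves
$L_b^b=A_1\vee L_{b-2}^{b-2}$ and $K(0,a+b)$ are simple. Perturbing $\ell$ shows that
$K(a,b)$ is adjacent to $K(0,a+b)$. For $\delta\leq4$ use Theorem~\ref{stevens}.
\end{proof}

\section{Classification}

\subsection{Two families with moduli}
Let $(B,I,V)$ be a triple with $I=(x)$, and let $\eta$ be a linear form on $I/I^3$ with
$\eta(\wt V^2)=0$ and $\eta(I^2)\neq0$. Then
\begin{equation}\label{quadring}
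\C+\{h\in\wt V:\eta(h)=0\}
\end{equation}
is the local ring of a curve, and it deforms flatly with the data. Let
$T'\subset T$ be defined by the annihilator of $\eta|_{I^2}$. The form
$(f,g)\mapsto\eta(x^2fg)$ is nondegenerate on $\O_{T'}$, and the image $U'$ of
$V/x$ in $\O_{T'}$ is isotropic.

\begin{lemma}\label{quadric}
If $B$ is planar along $T'$, the length of $T'$ is at least three and $U'\neq0$,
then the curve \eqref{quadring} is not simple.
\end{lemma}

\begin{proof}
Deform $T'$ in the plane to a reduced scheme. The equation of $B$ and the
function $x$ lie in its ideal, and general lifts of them meet transversally. At
the other points of $T$ subtract a constant from $x$. We extend $\eta$ in such a way
that it still defines $T'$. Isotropic subspaces of a nondegenerate form extend,
so we can extend $U'$, and then $V$.

We may therefore assume that $B$ is smooth, $T$ is reduced and $V$ is general.
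Then $V$ generates $I$. The curve determines $V$, and it determines $\eta|_{I^2}$ up
to a factor. Scale the coordinates so that the form on $\O_{T'}$ is a sum of
squares. Then the curve determines $U'$ up to permutations and changes of sign.
But the isotropic Grassmannian has positive dimension.
\end{proof}

For the second family let $B'$ be the disjoint union of a planar multi-germ and
$a\geq0$ discs. Let $I'$ be an invertible ideal of colength three, trivial on the
discs, and let $J$ be the ideal of the centres of the discs. Choose a generator $\eta$ of
$I'^{-4}J^{-2}\omega_{B'}$, and write $\langle h\rangle$ for the sum of the residues
of $h\eta$.

\begin{lemma}\label{cubic}
Let $(R,\m)$ be a local subring of $B'$ with $\delta(R)=\delta(B')+a+6$ and
$\langle\m\rangle=0$. Suppose that $\m\subset\C y+I'^2J$, where $y\in\m$ lies in
$I'J$ but not in $I'^2J$. Then $R$ is not simple.
\end{lemma}

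\begin{proof}
For $y\in I'J\setminus I'^2J$ the forms $\langle h\rangle$ and $\langle hy\rangle$ are
independent on $I'^2J$. If $\langle y\rangle=\langle y^2\rangle=\langle y^3\rangle=0$,
then
\[
R_y=\C+\C y+\{h\in I'^2J:\langle h\rangle=\langle hy\rangle=0\}
\]
is a ring of colength $a+6$ in $B'$. For the given $y$ it contains $R$, so it equals $R$.

Smooth $B'$, make $I'$ reduced and extend $\eta$. The expression $\langle y^3\rangle$
is a nonzero cubic form on $I'/I'^2$, so its zero sets form a flat family and the
class of $y$ extends. Adding $h\in I'^2J$ to $y$ changes $\langle y\rangle$ by
$\langle h\rangle$ and $\langle y^2\rangle$ by $2\langle hy\rangle$. So the other two
conditions can also be kept.

On the general fibre let $y_i$ and $\eta_i$ be the leading coefficients at the
three points defined by $I'$. The curve determines the vector $(y_i)$ up to a
factor, and also the relation $\sum\eta_iy_ih_i=0$ between the second order
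coefficients of the functions $h\in\m\cap\rad^2$. So the point $(\eta_iy_i^3)\in\P^2$
is an invariant, up to permutation. It moves when $y$ moves on the cubic
$\sum\eta_iy_i^3=0$.
\end{proof}

\subsection{Simple triples}
\begin{prop}\label{triples}
Let $C=C(B,I,\ell)$ be simple. Suppose that the singular points of $B$ belong
to $\cL$ and that $\m$ contains a generator of $I$. Then $C\in\cL$.
\end{prop}

The proof takes the rest of this section. We assume $\delta(C)\geq5$. When we
deform the triple to one with given points, it is understood that the rest of $T$
is moved to lines. A nonzero $\ell$ is taken as general as the stated types allow.

\subsubsection{Points of multiplicity at least three}\label{stepone}
Suppose $B$ has a point $p$ of multiplicity $k\geq3$. By Lemma~\ref{listprop} and
\eqref{rewrite} it deforms into $L_k^{k-1}$, unless its $\delta$-invariant is $k-1$.
In that case it deforms into $L_k^k$ and then into $L_3^3$. We let $x$ be general
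in the maximal ideal of the new point.

For $L_k^{k-1}$ the deformed triple is canonical, so the curve determines $(B,I)$.
This pair has moduli, because the automorphisms of $L_k^{k-1}$ act on the
projectivised cotangent space through a finite group.

For $L_3^3$ pass to the normalisation and put $I'=I\wl B$. Then $I/I'^2$ is the
subspace $\C(1,1,1)\oplus\C^{d-3}$ of $I'/I'^2$. If $\ell\neq0$, then
Lemma~\ref{quadric} applies, with $\eta$ an extension of $\ell$ and $T'$ the three
points over the triple point. If $\ell=0$ and $d\geq4$, then Lemma~\ref{grass}
applies. If $\ell=0$ and $d=3$, then $\delta(C)=4$.

So $B$ has only double points.

\subsubsection{Double points}
If $\ell=0$ and $B$ is singular we use \eqref{rewrite}. If $\ell=0$, $B$ is smooth and
$T$ has a multiple point, we lower the order of $I$ there by one, and take for $\ell$
the lowest coefficient. If $\ell=0$ and $T$ is reduced, then $C=L_d^d$. So from now on
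$\ell\neq0$, and $\m$ still contains a generator of $I$ if $B$ is singular.

Suppose $I$ has colength at least three at a point $y^2=u^{l+1}$ with $l\geq3$. Then
$x\in(y,u^2)$, and we can deform to $y^2=u^4$ with $x$ general in $(y,u^2)$. The ratio of
the coefficients of $u^2$ in $x$ on the two branches is a modulus of $(B,I)$, and the
triple is canonical. Hence all local pairs are of type $[k]$, $[i,j]$, $[k]'$ or
$[A_l]$.

\subsubsection{The possible pairs $(B,I)$}\label{stepthree}
We call $[3]$, $[1,1]$ and $[2]+[2]$ \emph{blocks}. To a block we associate a pair
$(B',I')$ of colength two:
\[
\begin{array}{lll}
{[3]}:&B'=B,&I'=(z^2);\\
{[1,1]}:&B'=\wl B,&I'=(z_1,z_2);\\
{[2]+[2]}:&B'\text{ the node joining the two points},&I'=(z_1-z_2).
\end{array}
\]
In each case $I'^2\subsetneq I\subset I'$, and the differential $\eta$ representing
$\ell$ generates $I'^{-3}\omega_{B'}$. On lines we take $I'=I$. A triple consisting of
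two blocks and lines therefore gives a ring \eqref{quadring}, with $V=I/I'^2$ and $T'$
of length four. It is not simple, by Lemma~\ref{quadric}.

Lemma~\ref{cubic} excludes three more triples, again with any number of lines. In
each case $y$ is a generator of $I$ lying in $\m$, and $I'=(z)$ at the point $[2]$.
\begin{itemize}
\item For $[A_3]+[2]$ take $B'=\wl B$ and $I'=(z_1,z_2)$ over the tacnode.
\item For $[3]'+[2]$ take $B'=\wl B$ and $I'=(z^2)$ over the cusp.
\item For $[2,2]+[2]$ take $B'=B$ and $I'=(z_1+\sqrt{-1}\,z_2)$ at the node. There
$I'^4=I^2$, and $z_1^2+z_2^2$ lies in $I'$ but not in $I'^2$.
\end{itemize}

Every singular type deforms into $[1,1]$. There are also the deformations
$[A_l]\to[A_{l-1}]$ and
\[
[k]\to[i]+[k-i],\quad [i,j]\to[1,1]+[i-1]+[j-1],\quad [k]'\to[3]'+[k-3].
\]
If $B$ is smooth, the multiple points, if any, are therefore $[k]$ with $k\leq5$, or
$[k]+[2]$ with $k\leq4$, or $[2]+[2]+[2]$. If $B$ is singular, it has one singular point,
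and the only other possible multiple point is a single $[2]$. Without it the singular
point is $[A_l]$, $[3]'$, $[4]'$, or $[i,j]$ with $i\leq2$ and $j\leq3$. With it the
singular point is $[1,1]$, $[1,2]$ or $[2]'$.

These are the pairs underlying the cores. If $\ell$ has defect zero at all multiple
points, then $C\in\cL$ by Lemma~\ref{normalform}.

\subsubsection{Positive defect}
Suppose that the defect is positive at the singular point $p$ of $B$, and let $B_1$ be
the blow-up of $p$. The socle of $\O_T$ at $p$ is $xB_1/xB$, so $\ell$ vanishes on
$x^2B_1$. Hence $C=C(B_1,IB_1,V)$ with $\codim V=2$, and $d\leq3$ by Lemma~\ref{grass}.
As $\delta(C)\geq5$, the point $p$ has type $[A_l]$ with $l\geq3$. Because $\m$ contains a
generator of $I$, there is also a line, and $\ell$ is a combination with nonzero
coefficients of the evaluations at the two points. Then $C=C(A_l\vee L,(x),0)$, which is
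excluded by \ref{stepone}.

So the defect is positive at a smooth multiple point. At a point $[2]^*$ we can take
$I'=(z)$, so that $I=I'^2$ and $\eta$ generates $I'^{-3}\omega$. Lemma~\ref{quadric}, with
$T'$ of length three, therefore excludes $[2]^*$ together with a block. In particular $B$
is smooth, and $d=\delta(C)\geq5$.

Suppose that the total defect at the multiple points is at least two. Writing
$\eta=h\,dz/x^2$ and moving the zeros of $h$ and $x$, we reach one of two triples.

The first has one point of length two, on which $\ell=0$, and $d-2$ lines. With
$I'=\rad$ it is $C(B,I',V)$ with $\codim V=2$ and $\dim V=d-3$, contrary to
Lemma~\ref{grass}.

The second is $[2]^*+[2]^*$ with at least one line. It is a ring \eqref{quadring} for
$I'=\rad$, with quadratic form $u_1^2+u_2^2$ and $V$ spanned by the basis vectors
$e_3,e_4,\dots$. Replace the form by $u_1^2+u_2^2-s^2u_3^2$ and $e_3$ by $se_1+e_3$.
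For $s\neq0$ Lemma~\ref{quadric} applies.

So the total defect at the multiple points is one. Among the triples of \ref{stepthree},
those which do not deform into $[2]^*$ and a block are $[2]^*$, $[3]^*$, $[4]^*$,
$[2]^*+[2]$ and $[3]^*+[2]$. These are cores, and Proposition~\ref{triples} is proved.
\qed

\section{Smoothing components}

In this section we prove that the construction of \ref{contract} reaches every simple
smoothable curve.

\begin{theorem}\label{structure}
Let $C$ be simple and smoothable. Suppose that every smoothable singularity adjacent to
$C$, other than $C$, belongs to $\cL$. Then $C=C(B,I,\ell)$, where $B$ is smoothable and
$\m$ contains a generator of $I$.
\end{theorem}

Let $S$ be the union of all smoothing components, with its reduced structure. It has
pure dimension $e$. Let $\cC\subset\C^n\times S$ be the family over $S$, and write $Y_q$ for
the germ of the fibre at $q\in\cC$. For $q\neq0$ this germ is smooth or belongs to $\cL$.
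We distinguish two cases, according to whether points of multiplicity $m$ accumulate at
the origin or not.

\subsection{Equimultiple deformations}
\begin{prop}\label{equimult}
Theorem~\ref{structure} holds if $Y_q$ has multiplicity $m$ for points $q\neq0$
arbitrarily close to the origin.
\end{prop}

\begin{proof}
An arc of such points gives a deformation over a disc with coordinate $s$, together with
a section. Let $\M$ be the ideal of the section, and let $x\in\M$ restrict to a general
element of $\m$. The local ring of the total space and the ideal $\M$ have depth two, so
they are free of rank $m$ over $\C\{x,s\}$. By equimultiplicity $x$ vanishes only on the
section. For $s\neq0$ the singularity on the section comes from a canonical triple
$(B_s,I_s,\ell_s)$, and $I_s=xB_s$ because both ideals have colength $m$. Hence
$\M^3=x\M^2$ outside the origin.

Let $\cB$ be the reflexive hull of $x^{-2}\M^2$ over $\C\{x,s\}$. It is a free module. It
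is also a ring, and $x^2\cB\subset\M\subset x\cB$, since these statements hold outside
the origin. The quotient $x\cB/\M$ is killed by $x$ and has projective dimension at most
one. It is therefore free over $\C\{s\}$, of rank at most one. So $B=\cB/s\cB$ is a finite
birational extension of $R$ with $x^2B\subset\m\subset xB$ and $\dim xB/\m\leq1$.
Finally, $B$ deforms into the blow-up of a nearby fibre in one point, and this curve is
smoothable by Lemma~\ref{listprop}.
\end{proof}

\subsection{Limits of tangent lines}
The next lemma holds for every curve singularity $C\subset\C^n$ of multiplicity $m$. Its
first step uses translation by a group, as in \cite{Kl}. Its last step is a connectedness
argument of the kind used for branched coverings in \cite{GL}.

\begin{lemma}\label{tangents}
Consider a deformation of $C$ in $\C^n$ over an irreducible germ $(Z,0)$, with a section
$\sigma$ through the origin. Suppose that the fibre has constant multiplicity $k<m$ at
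$\sigma(s)$ for $s\neq0$. Let $p_1,\dots,p_N$ be meromorphic maps from $Z$ to $\P^{n-1}$,
holomorphic on $Z\setminus0$, such that for $s\neq0$
\begin{enumerate}
\item every tangent line of the fibre at $\sigma(s)$ is among the $p_i(s)$,
\item the sets of indices for which the $p_i(s)$ are linearly independent do not depend
on $s$.
\end{enumerate}
If the lines $p_i(s)$ span a space of dimension $\rho$, then $\dim Z\leq n-\rho+1$.
\end{lemma}

\begin{proof}
Suppose that $\dim Z\geq n-\rho+2$. Let $G\subset Z\times(\P^{n-1})^N$ be the closure of
the graph, and let $G_0$ be its fibre over $0$.

We first show that a basis, say $p_1,\dots,p_\rho$, stays independent on $G_0$. The
dependent tuples form a subvariety $W$ of codimension $n-\rho+1$ in $(\P^{n-1})^\rho$, a
space on which $\Gamma=\mathrm{GL}_n^\rho$ acts transitively. The set of
$(\gamma,g)\in G\times\Gamma$ such that $g$ maps the tuple of $\gamma$ into $W$ is a fibre
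bundle over $G$. Its image in $Z\times\Gamma$ is therefore closed and of pure codimension
$n-\rho+1$. If this image contained $(0,1)$, then its fibre over $1\in\Gamma$ would have
positive dimension at $0$. That contradicts independence on $Z\setminus0$.

Next we show that $\dim G_0\leq n-\rho$. Each $p_j$ with $j>\rho$ lies in the span of a
minimal subset of the basis. This remains true on $G_0$. The coefficients also remain
nonzero there, because exchanging $p_j$ with a member of the subset gives another basis.
So the fibres of $G_0\to(\P^{n-1})^\rho$ are compact subvarieties of tori, and this map is
finite. On $G_0$ the sum of the $\rho$ tautological lines is a subbundle of $\O^n$. The
quotient has rank $n-\rho$ and total Chern class $\prod(1-h_i)^{-1}$, where the $h_i$ are
the hyperplane classes. The part of degree $j$ is the sum of all monomials of degree $j$
in the $h_i$. It is positive on every $j$-dimensional subvariety, since the $h_i$ are nef
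and their sum is ample. It vanishes for $j>n-\rho$, which proves the claim.

Cut $G$ with $\dim G_0$ general very ample divisors from $(\P^{n-1})^N$, and normalise a
component of the result at a point of $G_0$. We obtain a normal germ $(Z',0)$ of dimension
at least two, finite over $Z$, on which all $p_i$ are holomorphic. Take a general linear
function $x$. It vanishes on none of the lines $p_i(0)$. In the family over $Z'$, the
equation $x=x(\sigma)$ defines a germ which is finite and flat of degree $m$ over $Z'$. For
$s\neq0$ its fibre has length exactly $k$ at $\sigma(s)$. So over $Z'\setminus0$ the section
is an open and closed part of it, of degree $k<m$. The corresponding idempotent is a
section of a free $\O_{Z'}$-module, and extends over $0$. But a local ring has no
nontrivial idempotents.
\end{proof}

\subsection{An upper bound}
\begin{prop}\label{upper}
If $Y_q$ has multiplicity less than $m$ for all $q\neq0$ near the origin, then
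$e\leq n+t+7$.
\end{prop}

\begin{proof}
Call a curve $K(a,b)$ \emph{special} if $K$ is $[5]$, $[2,3]$ or $[4]+[2]$. These are the
curves of $\cL$ for which, $k$ being the multiplicity, the embedding dimension is $k-1$
and the number of distinct tangent lines is $k-4$. To a point $q\neq0$ we attach the
following invariants of $Y_q$, in this order:
\begin{itemize}
\item the multiplicity and the embedding dimension,
\item minus the number of distinct tangent lines,
\item the number of linearly dependent sets of tangent lines,
\item the number $\delta(Y_q)$ if $Y_q$ is special, and zero otherwise.
\end{itemize}
By Lemma~\ref{listprop} the first two determine the Hilbert function. Where they are
constant, the projectivised tangent cones therefore form a finite flat family. It follows
that each invariant is upper semi-continuous where the preceding ones are constant.

Take the lexicographically largest value which occurs arbitrarily close to the origin.
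The set $\Sigma$ on which it is attained is closed in a punctured neighbourhood of the
origin. Let $Z$ be an irreducible component of $\Sigma\cup0$ at the origin. The pull-back
of $\cC$ to $Z$ has a tautological section. After passing to a finite normal cover of $Z$
the tangent lines along this section are single-valued, and Lemma~\ref{tangents} applies.
If the multiplicity on $\Sigma$ is one, then $\dim Z=e+1$ and we find $e<n$. So assume
that it is larger.

Take $q\in Z\setminus0$ on no other component of $\Sigma$, and put $Y=Y_q$. Suppose that
$Y^\circ\in\cL$ has the same invariants as $Y$, and that $Y$ deforms into a curve with
$Y^\circ$ as its only singularity. We allow $Y^\circ=Y$. The other singularities of the fibre
through $q$ are smoothable. By openness of versality $S$ therefore has nearby points over
which $Y^\circ$, lying close to $q$, is the only singularity. At such a point $S$ is the
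product of the smoothing components of $Y^\circ$ and a smooth germ, which must have dimension
$e-e(Y^\circ)$. Hence $\dim Z\geq e-e(Y^\circ)$. Now $Y^\circ$ is quasi-homogeneous, of type at
most $t$. So Greuel's formula and Lemma~\ref{tangents} give
\[
e\leq n+t+\mu(Y^\circ)-\rho .
\]
It remains to arrange that $\mu(Y^\circ)-\rho\leq7$.

If $\delta(Y)\leq4$ or $Y=L_b^b$, then $Y^\circ=Y$ will do.

Let $Y=K(a,b)$ be non-special. Write $j$ for the number of points of its divisor $T$, and
$j+\kappa$ for the length of $T$. Then $\kappa\leq3$. A fat point in the plane deforms into a
curvilinear one of the same length \cite{Br}. Lifting its two equations generically, we
smooth $B$ and keep the lengths of the points of $T$. Let $Y^\circ$ be the resulting curve,
with the same $a$ and $b$; if $B$ is already smooth, let $Y^\circ=Y$. It has the same
invariants as $Y$, and $\mu(Y^\circ)=j+2\kappa+1$. The tangent lines are given by the evaluations
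at the points of $T$, and they are independent unless $\ell$ is a combination of these
evaluations. So $\rho=j$, except possibly for $K=[1]$ and $K=[2]^*$, where $\rho\geq j-1$ and
$\kappa\leq1$. In both cases $\mu(Y^\circ)-\rho\leq7$.

Finally let $Y$ be special. We take $Y^\circ=Y$, so $\mu(Y^\circ)\leq11+a+b$, and we construct
more maps $p_i$. On $Z\setminus0$ both $\delta$ and the multiplicities of the tangent lines are
constant. So the core is constant, and along the section the family has a simultaneous
normalisation. Consider a branch of the core, of multiplicity $k$. The differential $\eta$ of
\ref{defect} is determined by the curve up to a factor and up to $I^{-1}\omega_B$, that is, up
to terms whose pole order is lower by at least $k$. The parameter $z$ in which $\eta$ is
$dz/z^c$, up to such terms, is therefore unique modulo $z^{k+1}$ and up to a constant factor.
So the coefficients of $z^k,\dots,z^{2k-1}$ define lines in the Zariski tangent space, and hence
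in $\C^n$. They depend holomorphically on the point of $Z\setminus0$. On a finite cover they are
single-valued, and meromorphic at $0$ because the construction is algebraic. We choose the
coefficients of
\[
\begin{array}{ll}
z^5,\ z^6,\ z^7,\ z^8&\text{for }[5],\\
z_1^3,\ z_2^3,\ z_2^4,\ z_2^5&\text{for }[2,3],\\
z_1^4,\ z_1^5,\ z_1^6,\ z_2^2&\text{for }[4]+[2],
\end{array}
\]
together with the tangents of the $a+b$ lines. These include all tangent lines of the curve. They are
independent on $\ker\ell$, because together with $\ell$ they are independent on $I/I^2$. So
Lemma~\ref{tangents} applies with $\rho=4+a+b$.
\end{proof}

\subsection{A lower bound}
The following estimate is in the spirit of those in \cite{Gr}.

\begin{lemma}\label{lower}
Every curve singularity satisfies $e\geq\delta+\nu+t-1$.
\end{lemma}

\begin{proof}
Let $\partial=x\,d/dx$ with $x\in\m$ general, and let $N$ be the $R$-module generated by
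$\partial\m$. Then $\Der(\wl R)=\rad^{-1}\partial$ and $\Der(R)=(R:N)\partial$. Choose a
canonical fractional ideal $\omega$ with $R\subset\omega\subset\wl R$. Let
$\mathfrak c=\omega:\wl R$ be the conductor and $c=\dim\wl R/\mathfrak c$. Since
$R:N=\omega:\omega N$, duality gives $\dim(R:N)/\mathfrak c=\dim\wl R/\omega N$. By Deligne's
formula
\[
e=3\delta-r-c+\dim\wl R/\omega N .
\]
For $h\in x\wl R$ we have $\partial h\equiv h$ modulo $x\rad$, so
$\omega N\subset\m\omega+x\rad$. Duality also gives $\dim\omega/R=2\delta-c$, whence
$\dim\m\omega/\m=2\delta-c+1-t$. Furthermore $\dim x\rad/x^2\wl R=m-r$ and
$\dim\wl R/(\m+x^2\wl R)=m+\nu$. Therefore
\[
\dim\wl R/\omega N\geq(m+\nu)-(m-r)-(2\delta-c+1-t),
\]
and the lemma follows.
\end{proof}

\subsection{The remaining curves}
In the situation of Proposition~\ref{upper}, Lemma~\ref{lower} gives $\delta+\nu\leq n+8$, that is,
\begin{equation}\label{nine}
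\lambda+\nu+(m-n)\leq9 .
\end{equation}
The next proposition therefore completes the proof of Theorem~\ref{structure}.

\begin{prop}
A simple curve satisfying \eqref{nine} is $C(B,I,\ell)$ for a canonical triple with $B$ smoothable.
\end{prop}

\begin{proof}
Let $B$ be the blow-up and $I=xB$, and let $U$ be the image of $\m/x$ in $\O_T=B/I$. Then
$m-n\leq\codim U\leq\nu$. We claim that $I^2\subset\m$.

Suppose not. By Lemma~\ref{almost} we have $m-n\geq2$. So either $\nu=2$, or $\nu=3$ and
$\lambda\leq4$. We check that $\m\cap I^2$ has codimension one in $I^2$. If $\codim U=3$, this
follows from $\dim I/\m=\lambda-\delta(B)\leq4$. If $\codim U=2$, then $\codim U^2\leq1$ and
$U^3=\O_T$, because the powers of $U$ increase strictly until they reach $\O_T$. Hence
$\m^3=I^3$ and $\dim I^2/\m^2\leq1$.

In both cases $I^3=\m I^2\subset\m$, and $R$ is a ring of the form \eqref{quadring}. The subspace
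$U'\subset\O_{T'}$ is isotropic, contains $1$ and generates the algebra. So $\dim U'\geq2$, and $T'$
has length at least four. We show that $B$ is planar along $T'$; then Lemma~\ref{quadric}
contradicts simpleness.

If $\nu=3$, then $\delta(B)=\lambda-\dim I/\m\leq1$, so $B$ is planar. Let $\nu=2$, and let
$\mathfrak b\subset B$ be the ideal of $T'$. From $\dim U'\leq\codim U'\leq\codim U=2$ we see that
$T'$ has length four, that $\dim U'=2$, and that $\mathfrak b/I\subset U$. In particular $\O_{T'}$ is
generated by one element. The equality $\codim U=\nu$ means that $U$ injects into $\wl R/x\wl R$.
Therefore
\[
m-4=\dim\mathfrak b/I\leq\dim\mathfrak b\wl R/x\wl R=m-\dim\wl R/\mathfrak b\wl R .
\]
A general $f\in\mathfrak b$ generates $\mathfrak b\wl R$, so $\dim B/fB=\dim\wl R/f\wl R\leq4$. Hence
$\mathfrak b=fB$, and $B$ has embedding dimension at most two along $T'$. This proves the claim.

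So $C=C(B,I,V)$ with a canonical triple. As $U$ generates $\O_T$, we have $\dim V\geq2$, and
Lemma~\ref{grass} gives $\codim V\leq1$.

Finally, let $p$ be a point of $B$ of multiplicity $k$. Then
$\nu\geq\dim\wl R/(B+x\wl R)\geq k-1$ and $\lambda\geq\delta(B,p)$. By \eqref{nine} we get
$k+\delta(B,p)\leq10$. So $k\leq4$ or $\delta(B,p)\leq k$, and $B$ is smoothable by
Lemma~\ref{smallsmooth}.
\end{proof}

\section{Simple curves}

\begin{proof}[Proof of Theorem~\ref{main}]
The curves in $\cL$ are smoothable by Lemma~\ref{listprop} and simple by Corollary~\ref{listsimple}.

Conversely, let $C$ be simple and smoothable. By induction on the number of adjacent singularities we
may assume that all other smoothable singularities adjacent to $C$ belong to $\cL$.
Theorem~\ref{structure} gives $C=C(B,I,\ell)$ with $B$ smoothable and with a generator of $I$ in $\m$. The
singular points of $B$ are adjacent to $C$ and have smaller $\delta$-invariant, so they belong to $\cL$.
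By Proposition~\ref{triples} the same holds for $C$.
\end{proof}

Corollary~\ref{corqh} now follows from Lemma~\ref{listprop}.

\begin{proof}[Proof of Corollary~\ref{corrigid}]
Such a curve is not smoothable. Among the non-smoothable singularities adjacent to it, choose $Y$ with the
fewest adjacent singularities. All singularities on the other fibres of the semi-universal deformation of
$Y$ are then smoothable. If there were such a fibre, $Y$ would be smoothable by openness of versality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corconj}]
The infinite series of \cite[Section 4]{St} consist of the curves $L_b^b$ and the curves $K(a,b)$ for the
cores of length $d\leq3$. The sporadic curves there have $\delta\leq5$, so they are simple by
Theorem~\ref{stevens}. The irreducible curves of $\cL$ with $\delta\geq5$ are $A_{2k}$, $(4,6,7)$ and
$(5,6,7,8)$, which have simple parametrisations \cite[Theorem 3.1]{St}. Finally
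$(4,6,7)\vee L_b^b=[4]'(0,b)$ belongs to $\cL$. For $b\geq1$ its parametrisation deforms into that of
$(4,6,7,9)\vee L$, which is not simple \cite[5.4.1]{St}.
\end{proof}

A singular curve with zero-dimensional base is simple and not smoothable. By Corollary~\ref{corrigid},
$\cL$ is therefore the list of all simple curves if and only if no such curve exists. The counterexamples
announced in \cite{Ga} to the related conjecture of Berger suggest caution on this question.

\end{document}
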